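\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An elementary proof that fully real eigenconfigurations exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We give a short proof of Kozhasov's theorem that, in every order and dimension, some generic traceless real symmetric tensor has only real eigenpoints. We locate all complex eigenpoints directly, using Euler's identity and sign changes of polynomials in one variable.
\end{quote}

\section*{Introduction}

Eigenvectors of tensors go back to the 2005 papers of Lim \cite{Lim} and Qi \cite{Qi}. Let $A=(a_{i_1\dots i_d})$ be a real symmetric tensor of order $d$ and dimension $n$, and let $f_A=\sum a_{i_1\dots i_d}x_{i_1}\cdots x_{i_d}$ be the associated form. A vector $x\in\C^n\setminus\{0\}$ is an \emph{eigenvector} of $A$, or of $f_A$, if $Ax^{d-1}=\frac1d\nabla f_A(x)$ is a multiple of $x$. Its class $[x]\in\C P^{n-1}$ is then an \emph{eigenpoint}. By a theorem of Cartwright and Sturmfels \cite{CS}, a generic $A$ has
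\[
m_{d,n}=1+(d-1)+\dots+(d-1)^{n-1}
\]
eigenpoints. Abo, Seigal and Sturmfels \cite{ASS} conjectured that they can all be real, and confirmed this for $n=3$ and for $n=d=4$. Kozhasov \cite{Koz} proved the conjecture in the following stronger form.

\begin{thm}[Kozhasov]\label{main}
Let $n\ge2$ and $d\ge1$. There is a generic real symmetric tensor $A$ of order $d$ and dimension $n$ whose $m_{d,n}$ eigenpoints are all real. The restriction of $f_A$ to $S^{n-1}$ is a Morse function with $2m_{d,n}$ critical points, the largest possible number. One can choose $A$ traceless, that is, $f_A$ harmonic.
\end{thm}

As in \cite[Lemma 1]{Koz}, the maximum is taken over all forms of degree $d$ that are Morse on the sphere.

Kozhasov, extending a construction of Gichev \cite{Gic} on $S^2$, adds to a zonal harmonic in $n+1$ variables a small multiple of an example in $n$ variables. He obtains the critical set of the zonal harmonic from the theory of Gegenbauer polynomials and describes the critical set of the other summand. He then follows, in spherical coordinates, how the critical submanifolds break up under the perturbation, and checks the Hessians at the resulting points.

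We keep the Gichev--Kozhasov construction and replace all of this analysis by one observation. If $Z$ is a form in $x_1,\dots,x_n,t$ that depends on $x$ only through $x_1^2+\dots+x_n^2$, then every complex eigenpoint of $Z(x,t)+f(x)$ lies on a line joining $[0:1]$ to an eigenpoint of $f$. On each such line there remains one equation of degree $d-1$ in one unknown, and its roots are found by a sign count. The same sign count gives what we need about the zonal harmonic. The induction therefore uses no Hessians, no local coordinates and no orthogonal polynomials, and it rules out non-real eigenpoints without any a priori bound on their number. It also leads to explicit examples with integer coefficients (Remark~\ref{explicit}).

\subsubsection*{Applications}
Two consequences are pointed out in \cite{Koz}. They hold for the tensors below, which do not have the eigenvalue zero (Remark~\ref{nonzero}).

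\emph{Low rank approximations.} The distance from $A$ to the manifold of real symmetric tensors of rank one has $m_{d,n}$ critical points, one for each eigenpoint.

\emph{Complex dynamics.} For $d\ge2$ the gradient of $f_A$ defines a holomorphic self-map of $\C P^{n-1}$ with $m_{d,n}$ fixed points, all in $\R P^{n-1}$.

\section{Preliminaries}

\subsection{Eigenpoints and critical points}\label{dictionary}

Let $\mathcal P_{d,n}$ be the space of real forms of degree $d$ in $n$ variables. We call $f\in\mathcal P_{d,n}$ \emph{fully real} if it has exactly $m_{d,n}$ eigenpoints in $\C P^{n-1}$ and all of them are real. To prove Theorem~\ref{main} it suffices to find a fully real harmonic form. We recall the standard reasons, which play no part in the construction. The case $d=1$ is clear, so let $d\ge2$.

If a tensor has finitely many eigenpoints, their multiplicities add up to $m_{d,n}$ \cite[Thm.~1.2]{CS}. The tensor is \emph{generic}, that is, outside the eigendiscriminant, when it has exactly $m_{d,n}$ distinct eigenpoints, which are then simple. Generic forms are dense in $\mathcal P_{d,n}$; see \cite[Thm.~2.1 and Section~4]{ASS}. In particular, a fully real form is generic.

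The critical points of $f|_{S^{n-1}}$ are given by the real solutions of the Lagrange system $\nabla f(x)=\lambda x$, $\sum x_i^2=1$. There are two for each real eigenpoint, and they are non-degenerate exactly when these solutions are simple. So a fully real form is Morse on the sphere, with $2m_{d,n}$ critical points. No form that is Morse on the sphere has more, because non-degenerate critical points persist when we pass to a nearby generic form.

\subsection{A sign count}

For $s\in\R$ and $p\in\R[t]$ put
\[
D_sp=s\,t\,p-(1+t^2)\,p',\qquad\text{so that}\qquad D_s\,t^j=(s-j)\,t^{j+1}-j\,t^{j-1}.
\]
The next lemma is Rolle's theorem for $p/(1+t^2)^{s/2}$. Maccioni \cite[Thm.~1]{Mac} uses the same idea, with $s=\deg p$, to find real eigenvectors of binary forms.

\begin{lemma}\label{signs}
Let $p\in\R[t]$ have degree $k\ge1$ and $k$ distinct real roots. Then $D_sp$ is non-zero and has at least $k-1$ distinct real roots. If $s>k$, it has degree $k+1$ and $k+1$ distinct real roots.
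\end{lemma}

\begin{proof}
We may assume that $p$ is monic. At the roots of $p$ we have $D_sp=-(1+t^2)p'$. These values are non-zero, and their signs from right to left are $-1,+1,\dots,(-1)^k$. This gives $k-1$ roots. If $s>k$, the leading term of $D_sp$ is $(s-k)t^{k+1}$. It has sign $+1$ at $+\infty$ and $(-1)^{k+1}$ at $-\infty$, which gives two more.
\end{proof}

\subsection{Zonal harmonics}

Let $n\ge1$. We write the variables of $\mathcal P_{d,n+1}$ as $(x,t)$ with $x=(x_1,\dots,x_n)$, and put $q=x_1^2+\dots+x_n^2$. Define $Z_k\in\mathcal P_{k,n+1}$ by
\begin{equation}\label{rec}
Z_1=t,\qquad Z_{k+1}=(2k+n-1)\,t\,Z_k-(q+t^2)\,\partial_tZ_k .
\end{equation}
This is Maxwell's classical method of producing harmonics by differentiating a potential, with denominators cleared (cf.\ \cite[Ch.~5]{ABR}). Each $Z_k$ is a polynomial in $q$ and $t$. Setting $q=1$ gives a polynomial $z_k(t)$ in which all exponents have the parity of $k$.

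\begin{lemma}\label{zonal}
The form $Z_k$ is harmonic, and $z_k$ has degree $k$ and $k$ distinct real roots.
\end{lemma}

\begin{proof}
This is true for $k=1$; assume it for $k$. Then $h=\partial_tZ_k$ is a harmonic form of degree $k-1$. The product rule and Euler's identity give
\[
\Delta(tZ_k)=2h,\qquad \Delta\big((q+t^2)h\big)=2(n+1)h+4(k-1)h=2(2k+n-1)h,
\]
so $\Delta Z_{k+1}=0$. Since $z_{k+1}=D_{2k+n-1}z_k$ and $2k+n-1>k$, Lemma~\ref{signs} gives the rest.
\end{proof}

\section{Proof of Theorem \ref{main}}

The induction step reflects the identity $m_{d,n+1}=1+(d-1)\,m_{d,n}$.

\begin{propo}\label{step}
Let $d\ge2$, $n\ge1$, and let $f\in\mathcal P_{d,n}$ be fully real. Suppose that $z_d(t)+f(u)$ has $d$ distinct real roots for every $u\in S^{n-1}$. Then $F(x,t)=Z_d(x,t)+f(x)$ is fully real.
\end{propo}

\begin{proof}
By the chain rule, $\nabla_xZ_d=b(x,t)\,x$ for a scalar polynomial $b$. So a non-zero $(x,t)\in\C^{n+1}$ is an eigenvector of $F$ if and only if, for some $\lambda\in\C$,
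\begin{equation}\label{eig}
\nabla f(x)+b(x,t)\,x=\lambda x,\qquad \partial_tF(x,t)=\lambda t .
\end{equation}
As $\nabla f(0)=0$, the point $[0:1]$ is an eigenpoint. At any other eigenpoint $x\neq0$, and the first equation shows that $x$ is an eigenvector of $f$. Choose one real unit vector $u$ for each of the $m_{d,n}$ eigenpoints of $f$. Then every eigenpoint of $F$ other than $[0:1]$ can be written uniquely as $[u:t]$, with $u$ one of the chosen vectors and $t\in\C$.

Fix such a $u$ and put $p(t)=F(u,t)=z_d(t)+f(u)$. For every $t\in\C$ the first equation of \eqref{eig} holds at $(u,t)$ for exactly one $\lambda$. By Euler's identity it is
\[
\lambda=u\cdot\nabla_xF(u,t)=d\,p(t)-t\,p'(t).
\]
The second equation, $p'(t)=\lambda t$, thus becomes
\[
D_d\,p\,(t)=0 .
\]
The polynomial $p$ has degree $d$ and no term $t^{d-1}$, so the formula for $D_d\,t^j$ gives $\deg D_dp\le d-1$. By Lemma~\ref{signs}, $D_dp$ is non-zero and has $d-1$ distinct real roots, so it has no other complex roots. Hence $F$ has exactly $1+(d-1)\,m_{d,n}=m_{d,n+1}$ eigenpoints, all real.
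\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section~\ref{dictionary} we need a fully real harmonic form in $\mathcal P_{d,n}$. For $d=1$ take $x_1$. For $d\ge2$ we use induction on $n$. The zero form in one variable is harmonic and fully real, since $\C P^0$ is a single real point and $m_{d,1}=1$.

Let $f\in\mathcal P_{d,n}$ be harmonic and fully real. By Lemma~\ref{zonal}, $z_d$ changes sign $d$ times, and hence so does $z_d+c$ for all sufficiently small $c\in\R$. Multiplying $f$ by a small positive constant, which does not change its eigenpoints, we can therefore apply Proposition~\ref{step}. The form $Z_d+f\in\mathcal P_{d,n+1}$ is fully real, and it is harmonic because both summands are.
\end{proof}

The two remarks below are not needed for the theorem.

\begin{remark}\label{nonzero}
The form $F$ of Proposition~\ref{step} vanishes at none of its eigenvectors. Indeed, $F(0,1)$ is the leading coefficient of $z_d$, and $p$ has no root in common with $D_dp$. By Euler's identity, zero is not an eigenvalue of $F$.
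\end{remark}

\begin{remark}\label{explicit}
The constants can be made explicit. Write $Z_{d,j}$ for the form $Z_d$ in the $j$ variables $x_1,\dots,x_j$, with $t=x_j$. Then for all $d,N\ge2$ the harmonic form with integer coefficients
\[
\sum_{j=2}^{N}(4d+N)^{dj}\,Z_{d,j}(x_1,\dots,x_j)
\]
is fully real.

To prove this we bound the critical values of $z=z_d$ from below by Sonin's method \cite[\S7.31]{Sze}. Let $1\le n<N$ and $\Lambda=d(d+n-2)$. Since $Z_d=q^{d/2}z(t/\sqrt q)$, the equation $\Delta Z_d=0$ reads
\[
(1+t^2)z''-(2d+n-3)\,tz'+\Lambda z=0 .
\]
So $E=\Lambda z^2+(1+t^2)(z')^2$ satisfies $E'=2(2d+n-2)\,t\,(z')^2$, and $E\ge E(0)$ on $\R$. Also $E(0)\ge1$, because $z$ has integer coefficients and simple roots. Hence $|z|\ge\Lambda^{-1/2}>1/(d+N)$ at the $d-1$ critical points of $z$. Consequently $z+c$ still changes sign $d$ times if $|c|\le1/(d+N)$.

Put $L=4d+N$. Each step of \eqref{rec} multiplies the sum of the absolute values of the coefficients, in the variables $q$ and $t$, by at most $4k+n-1<L$. So $|Z_{d,j}|\le L^{d-1}$ on the unit ball for $j\le N$. On $S^{n-1}$ the form $f=\sum_{j=2}^{n}L^{d(j-n-1)}Z_{d,j}$ therefore satisfies
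\[
|f|\le\frac{L^{d-1}}{L^d-1}\le\frac1{L-1}<\frac1{d+N},
\]
and Proposition~\ref{step} applies for $n=1,\dots,N-1$ in turn.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ASS} H.~Abo, A.~Seigal and B.~Sturmfels, Eigenconfigurations of tensors, in \emph{Algebraic and Geometric Methods in Discrete Mathematics}, Contemp. Math. 685, AMS, 2017, 1--25. arXiv:1505.05729.

\bibitem{ABR} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, 2001.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, The number of eigenvalues of a tensor, \emph{Linear Algebra Appl.} 438 (2013), 942--952. arXiv:1004.4953.

\bibitem{Gic} V.~M.~Gichev, Some remarks on spherical harmonics, \emph{St. Petersburg Math. J.} 20 (2009), 553--567. arXiv:0705.2547.

\bibitem{Koz} K.~Kozhasov, On fully real eigenconfigurations of tensors, \emph{SIAM J. Appl. Algebra Geom.} 2 (2018), 339--347. arXiv:1707.04005.

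\bibitem{Lim} L.-H.~Lim, Singular values and eigenvalues of tensors: a variational approach, \emph{Proc. IEEE CAMSAP} (2005), 129--132.

\bibitem{Mac} M.~Maccioni, The number of real eigenvectors of a real polynomial, \emph{Boll. Unione Mat. Ital.} 11 (2018), 125--145. arXiv:1606.04737.

\bibitem{Qi} L.~Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} 40 (2005), 1302--1324.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., AMS Colloq. Publ. 23, 1975.

\end{thebibliography}

\end{document}
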